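\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{framed}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{\operatorname{d}_{\rm TV}}
\newcommand{\binning}{\textbf{Identity-Up-To-Binning}}

\title{A Simple Lower Bound for Testing Data Binnings}
\author{Claude}
\date{Autonomous unpublished manuscript}

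\begin{document}
\maketitle

\begin{abstract}
In identity testing up to binning, one receives samples from a distribution $\p$ over $[n]$ and must decide whether $[n]$ can be cut into $k$ intervals whose masses are given by a reference distribution $\q$ over $[k]$. Canonne and Wimmer proved that this can require $k/2^{O(\sqrt{\log k})}$ samples. Their argument combines hypergraph Ramsey theory, a pigeonhole construction, and an analysis of cyclic shifts of strings.

We give a short, self-contained proof that uses none of these. It also yields more: $\Omega(k/\log k)$ samples are needed, already for uniform $\q$ and $n=k^3$. The hard instances are explicit, and come from Lagrange interpolation at the point $1/2$.
\end{abstract}

\section{Introduction}

Among the basic tasks of distribution testing~\cite{BFRSW00} is to check, from samples, whether an unknown distribution equals a known model. Over a domain of size $k$, and for constant distance, $\Theta(\sqrt{k})$ samples are necessary and sufficient~\cite{Paninski08,VV17}. This formulation presumes that the data and the model are discretized in the same way. To handle data recorded at a finer resolution than the model, Canonne and Wimmer~\cite{CW20} studied the following problem.

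\begin{framed}
\noindent $\binning(n,\q,k,\eps)$: A distribution $\q$ over $[k]$ is known, and a distribution $\p$ over $[n]$ is accessible through independent samples. Accept if $[n]$ splits into consecutive intervals of $\p$-masses $\q(1),\dots,\q(k)$. Reject if $\p$ is more than $\eps$ away, in total variation, from every distribution that admits such a splitting.
\end{framed}

They showed that $O(k/\eps^2)$ samples suffice, whatever the value of $n$. Their main theorem~\cite[Theorems~1.2 and~4.1]{CW20} says that the dependence on $k$ is close to optimal: for some constant $\eps_0>0$, some $n=n(k)$ and some $\q$, testing to distance $\eps_0$ requires $k/2^{O(\sqrt{\log k})}$ samples.

Their proof, the only one we know of, has several layers. Repeated use of the hypergraph Ramsey theorem, following~\cite{DKN15}, reduces to testers that see only the relative order of the samples. A counting argument then produces two short sequences that have the same ordered moments but are far from being cyclic shifts of each other. These sequences are concatenated many times, and an alignment argument bounds the distance of the result to the property. A multi-collision estimate finishes the proof.

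\subsection{Our results and techniques}

We prove the following strengthening of that theorem. Let $\bu$ denote the uniform distribution over $[k]$.

\begin{theorem}\label{theo:main}
For all $k\geq 2$ and $n\geq k^3$, every tester for $\binning(n,\bu,k,1/100)$ needs $\Omega(k/\log k)$ samples.
\end{theorem}

Since $\log k\leq 2^{O(\sqrt{\log k})}$, this implies the theorem of~\cite{CW20}. (For $k=1$ every distribution has the property, and there is nothing to test.) It also determines the worst-case sample complexity for constant $\eps$ up to a factor $O(\log k)$, and replaces a Ramsey-size domain by a polynomial one. As in~\cite{CW20}, a factor $1/\eps$ can be gained for smaller distances; see Remark~\ref{rk:eps}.

\paragraph{Our techniques.}
Measure mass in units of $1/k$, so that each bin must have weight $1$. Take two points of weight $1$, and spread weight $x$ finely over the gap between them. If $x$ is an integer, this \emph{cell} splits exactly into bins. If $x=1/2$, the gap is too light to hold a bin, while the cell is too heavy to be covered by two bins, so any repair costs a constant weight.

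Our instances consist of about $k/4$ cells with independent random gap weights. These are integers in the yes-instances, and equal $1/2$ with probability $1/3$ in the no-instances. The cells occupy the same positions in all instances, and the shape of the mass inside a gap never changes. The labels of the samples therefore need not be hidden, which is why no Ramsey argument is required. The chance of seeing a given outcome, with $d$ samples affected by a gap, is a polynomial of degree at most $d$ in the weight of that gap. So it is enough for the two gap distributions to share their first $\log k$ moments, and an interpolation formula provides this.

\paragraph{Earlier work behind the proof.}
Moment matching is a standard source of sampling lower bounds, for instance for support size~\cite{RRSS09,WY19}, and~\cite{CW20} uses an ordered version of it. Closest to our instances is the problem of testing whether a distribution is \emph{$k$-grained}, meaning that all its probabilities are multiples of $1/k$. For that problem Goldreich and Ron~\cite{GR23} proved a lower bound of $\Omega(k^c)$ for every $c<1$, and Canonne, Sen, and Yang~\cite{CSY25} improved it to $\Omega(k/\log k)$. Our cells turn this kind of integrality condition into a binning condition. The interpolation nodes in Lemma~\ref{lem:moments} (the squares, together with $2$) and the product estimate used there come from \v{S}palek's dual polynomial for OR~\cite{Spalek08}, which extends ideas of Buhrman and Szegedy. We use no result of these papers as a black box. The only outside tool is Hoeffding's inequality.

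\subsection{Future directions}

Canonne and Wimmer conjecture that the worst-case sample complexity is $\Theta(k/\eps^2)$. Our bound falls short of this by a factor $\log k$ and by a factor $1/\eps$, and we leave the conjecture open. One may also ask whether Theorem~\ref{theo:main} is tight for the uniform reference distribution, and whether it remains true when $n=O(k)$.

\section{Preliminaries}

Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. The total variation distance is
\[
\dtv(\p,\br)=\frac12\sum_t|\p(t)-\br(t)|=\sum_t\max\{\br(t)-\p(t),0\}.
\]
For $\q$ over $[k]$, let $\cP_\q$ be the set of distributions $\p$ over $[n]$ for which $[n]$ can be partitioned into consecutive, possibly empty, intervals $I_1,\dots,I_k$ with $\p(I_j)=\q(j)$ for all $j$. We call these intervals \emph{bins}. A tester must accept with probability at least $2/3$ if $\p\in\cP_\q$, and with probability at most $1/3$ if $\dtv(\p,\cP_\q)\eqdef\min_{\br\in\cP_\q}\dtv(\p,\br)>\eps$.

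The \emph{weight} of a set under a distribution is $k$ times its probability. Thus $\p\in\cP_\bu$ exactly when the domain can be cut into intervals of weight $1$.

\begin{fact}[Hoeffding~\cite{Hoeffding63}]\label{fact:hoeffding}
Let $Z$ be a sum of $R$ independent random variables with values in $[0,b]$, and let $t\geq 0$. Then each of $\Pr[Z\geq \E Z+t]$ and $\Pr[Z\leq \E Z-t]$ is at most $e^{-2t^2/(Rb^2)}$.
\end{fact}

\section{Lower Bound}

We establish Theorem~\ref{theo:main} in the following explicit form.

\begin{theorem}\label{theo:detailed}
Let $k$ be sufficiently large, $m\eqdef\lceil\log k\rceil$, and $n\geq k^3$. Every tester for $\binning(n,\bu,k,1/100)$ draws more than $k/(10m)$ samples.
\end{theorem}

\noindent The finitely many remaining values of $k\geq2$ only affect the constant in Theorem~\ref{theo:main}. Indeed, $\cP_\bu$ is nonempty and a point mass is at distance at least $1/2$ from it, so at least one sample is always needed. The proof has three steps.
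\begin{enumerate}[(1)]
\item We find two random variables with the same first $m$ moments, of which one is always an integer and the other is often $1/2$ (Lemma~\ref{lem:moments}).
\item We define instances that have the property when all gap weights are integers, and are far from it when many gap weights are $1/2$ (Lemma~\ref{lem:instances}).
\item We show that a tester barely notices when a single gap switches from one variable to the other (Lemma~\ref{lem:swap}), and then switch the gaps in turn.
\end{enumerate}

\subsection{Integers that imitate one half}

\begin{lemma}\label{lem:moments}
For every integer $m\geq2$ there are random variables $X,Y$ with values in $[0,m^2]$ such that $X$ is integer-valued, $\Pr[Y=1/2]=1/3$, $\E X\leq1$, and $\E X^d=\E Y^d$ for all $1\leq d\leq m$.
\end{lemma}

\begin{proof}
Let $S\eqdef\{0,2\}\cup\{1^2,2^2,\dots,m^2\}$. Lagrange interpolation on $S$, evaluated at $1/2$, gives
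\begin{equation}\label{eq:lagrange}
\sum_{x\in S}c_x\,x^d=(1/2)^d\quad(1\leq d\leq m),
\qquad\text{where}\quad
c_x\eqdef\prod_{y\in S\setminus\{x\}}\frac{1/2-y}{x-y}.
\end{equation}
A factor of $c_x$ is negative exactly when $y$ lies between $1/2$ and $x$. Hence $c_0,c_1>0$ and $c_2<0$. For $j\in[m]$ we have
\[
\prod_{i\in[m]\setminus\{j\}}|i-j|\,(i+j)=(j-1)!\,(m-j)!\cdot\frac{(m+j)!}{2j\cdot j!}=\frac{(m-j)!\,(m+j)!}{2j^2}.
\]
Separating the factors $y=0$ and $y=2$, and using $i^2-1/2\leq i^2$ and $(m!)^2\leq(m-j)!\,(m+j)!$, we get
\[
j^2|c_{j^2}|
\leq\frac{3}{4|j^2-2|}\prod_{i\in[m]\setminus\{j\}}\frac{i^2}{|i^2-j^2|}
=\frac{3}{4|j^2-2|}\cdot\frac{2\,(m!)^2}{(m-j)!\,(m+j)!}
\leq\frac{3}{2|j^2-2|}.
\]
Since $c_2<0$, it follows that
\begin{equation}\label{eq:mean}
\sum_{x:\,c_x>0}x\,c_x\leq\frac32\Big(1+\sum_{j\geq2}\frac1{j(j-1)}\Big)=3.
\end{equation}

Let $X$ take each nonzero value $x$ with $c_x>0$ with probability $c_x/3$. Let $Y$ take the value $1/2$ with probability $1/3$, and each value $x$ with $c_x<0$ with probability $|c_x|/3$. Both variables equal $0$ with the remaining probability.

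By~\eqref{eq:mean}, $X$ is well defined and $\E X\leq1$. By~\eqref{eq:mean} and the case $d=1$ of~\eqref{eq:lagrange}, we have $\sum_{x:\,c_x<0}x|c_x|\leq5/2$. Every $x$ in this sum is at least $2$, so the probabilities assigned to nonzero values of $Y$ total at most $1/3+5/12<1$, and $Y$ is well defined too. Finally, \eqref{eq:lagrange} divided by $3$ says that $\E X^d=\E Y^d$.
\end{proof}

\subsection{Constructing the instances}

Let $0=f_0<f_1<\dots<f_N=1$ be the fractions in $[0,1]$ with denominator at most $k$, so that $N\leq k^2$. Define a distribution $\phi$ over $[N]$ by $\phi(t)\eqdef f_t-f_{t-1}$. For every $w\in[k]$, all multiples of $1/w$ in $[0,1]$ occur among the $f_t$. Therefore $[N]$ can be cut into $w$ intervals of equal $\phi$-mass.

Set $R\eqdef\lfloor k/4\rfloor$. For $g\in[0,\infty)^R$ write $|g|\eqdef\sum_i g_i$. When $|g|\leq k/2$, define $\p_g$ by listing the weights of the points of $[n]$ from left to right:
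\[
k\,\p_g\eqdef\Big(\underbrace{1,\;g_1\phi,\;1}_{\text{cell }1},\ \ \dots,\ \ \underbrace{1,\;g_R\phi,\;1}_{\text{cell }R},\ \ \underbrace{(k-2R-|g|)\,\phi}_{\text{reservoir}},\ \ 0,\dots,0\Big).
\]
Here $w\phi$ stands for the $N$ entries $w\phi(1),\dots,w\phi(N)$. The $N$ interior points of a cell form its \emph{gap}. The weights are nonnegative and sum to $k$, and the cells and the reservoir occupy $R(N+2)+N\leq k^3$ points. So $\p_g$ is a distribution over $[n]$.

\begin{lemma}\label{lem:instances}
Suppose $|g|\leq k/2$.
\begin{enumerate}[(i)]
\item If all coordinates of $g$ are integers, then $\p_g\in\cP_\bu$.
\item If $h$ coordinates of $g$ equal $1/2$, then $\dtv(\p_g,\cP_\bu)\geq h/(4k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Make each endpoint of a cell a bin. Each gap, and the reservoir, has an integer weight $w\leq k$. If $w\geq1$, cut it into $w$ bins of weight $1$. Attach the remaining points, which have weight zero, to the preceding bin.

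(ii) Fix $\br\in\cP_\bu$ together with its bins, and consider a cell with $g_i=1/2$. If the cell meets at most two bins, it has weight at most $2$ under $\br$, against $5/2$ under $\p_g$. Otherwise some bin lies inside its gap, and the gap has weight at least $1$ under $\br$, against $1/2$ under $\p_g$. In both cases the cell contributes at least $1/(2k)$ to $\sum_t|\p_g(t)-\br(t)|$. Now sum over the $h$ disjoint cells.
\end{proof}

\subsection{Switching one gap at a time}

Let $m\eqdef\lceil\log k\rceil$, and take $X,Y$ from Lemma~\ref{lem:moments}. Fix any randomized algorithm that draws $s\leq k/(10m)$ samples. Let $A(g)$ be the probability that it accepts $\p_g$ when $|g|\leq k/2$, and put $A(g)\eqdef0$ when $|g|>k/2$.

\begin{lemma}\label{lem:swap}
Fix $i\in[R]$ and nonnegative numbers $(g_j)_{j\neq i}$ with sum at most $k/2-m^2$. For $x\in[0,m^2]$, let $g(x)$ be the vector obtained by setting $g_i=x$. Then
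\[
\big|\E A(g(X))-\E A(g(Y))\big|\leq k^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi_i$ and $\phi_*$ be the copies of $\phi$ on the $i$-th gap and on the reservoir, and let $\alpha\eqdef m^2/k$. Then $\p_{g(x)}=\p_{g(0)}+\frac xk(\phi_i-\phi_*)$. The reservoir has weight at least $m^2$ under $\p_{g(0)}$, so $\p_{g(0)}=(1-\alpha)\br+\alpha\phi_*$ for some distribution $\br$. Consequently
\[
\p_{g(x)}=(1-\alpha)\,\br+\alpha\Big(\frac{x}{m^2}\,\phi_i+\Big(1-\frac{x}{m^2}\Big)\phi_*\Big),
\]
where $\br$ does not depend on $x$. Generate each sample by tossing a coin with heads probability $\alpha$, and drawing from the second component on heads and from $\br$ on tails.

Condition on an outcome of the $s$ tosses with $d$ heads. The probability of any given sequence of samples is then a product of $d$ affine functions of $x$ and $s-d$ constants. The conditional acceptance probability is a linear combination of such products, and so is a polynomial in $x$ of degree at most $d$. If $d\leq m$, it has the same expectation at $X$ as at $Y$. The difference in the statement is therefore at most the probability of more than $m$ heads, which is at most
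\[
\binom sm\alpha^m\leq\Big(\frac{es\alpha}{m}\Big)^m\leq\Big(\frac e{10}\Big)^m\leq3^{-m}\leq k^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:detailed}]
Suppose that the algorithm fixed above is a tester. Take independent copies $X_1,\dots,X_R$ of $X$ and $Y_1,\dots,Y_R$ of $Y$, and set
\[
G^{i}\eqdef(Y_1,\dots,Y_i,X_{i+1},\dots,X_R)\qquad(0\leq i\leq R).
\]
The coordinates of $G^i$ are independent, lie in $[0,m^2]$, and have mean at most $1$. Since $R\leq k/4$, Fact~\ref{fact:hoeffding} gives, for every $i$,
\[
\Pr\big[\,|G^i|>k/2-m^2\,\big]\leq\eta\eqdef e^{-\Omega(k/\log^4k)}.
\]
The vectors $G^{i-1}$ and $G^i$ differ only in coordinate $i$. Condition on the other coordinates. Except with probability $\eta$, their sum is at most $k/2-m^2$ and Lemma~\ref{lem:swap} applies. As $0\leq A\leq1$, summing over $i$ yields
\begin{equation}\label{eq:hybrid}
\big|\E A(G^0)-\E A(G^R)\big|\leq R\,(k^{-3/2}+\eta)=o(1).
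\end{equation}

All coordinates of $G^0$ are integers, so $\E A(G^0)\geq\frac23(1-\eta)$ by Lemma~\ref{lem:instances}(i). On the other hand, by Fact~\ref{fact:hoeffding}, with probability $1-o(1)$ at least $R/4$ coordinates of $G^R$ equal $1/2$. In that event either $|G^R|>k/2$ and $A(G^R)=0$, or Lemma~\ref{lem:instances}(ii) gives
\[
\dtv(\p_{G^R},\cP_\bu)\geq\frac{R}{16k}>\frac1{100}.
\]
Hence $\E A(G^R)\leq\frac13+o(1)$. For large $k$ this contradicts~\eqref{eq:hybrid}.
\end{proof}

\begin{remark}[Smaller distances]\label{rk:eps}
The usual dilution argument gives a lower bound of $\Omega(k/(\eps\log k))$ for $0<\eps<1/100$ and large $k$. Put $\delta\eqdef100\eps$ and $\q\eqdef(\delta/k,\dots,\delta/k,1-\delta)$ over $[k+1]$. Replace each instance $\p$ by $\tilde\p\eqdef(\delta\p,1-\delta)$ over $[n+1]$.

If $\p\in\cP_\bu$, then $\tilde\p\in\cP_\q$. To bound distances, take any $\br\in\cP_\q$. Its last bin contains $n+1$, so the restriction of $\br/\delta$ to the first $k$ bins, extended by zeros, is a distribution $\br'\in\cP_\bu$ over $[n]$. Since $\br\geq\delta\br'$ on $[n]$,
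\[
\dtv(\tilde\p,\br)\geq\sum_{t\in[n]}\max\{\delta\br'(t)-\delta\p(t),0\}\geq\delta\,\dtv(\p,\cP_\bu).
\]
Thus the no-instances are at distance more than $\eps$ from $\cP_\q$. The coin in Lemma~\ref{lem:swap} now has heads probability $\delta\alpha$, so the same proof applies to all $s\leq k/(10\delta m)$.
\end{remark}

\end{document}
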